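\documentclass[reqno]{amsart}
\usepackage{amssymb,enumerate,mathrsfs}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\mP}{\mathbb P}
\newcommand{\mE}{\mathbb E}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\dif}{\,\mathrm d}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\fS}{\mathfrak S}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\op}{\mathrm{op}}
\allowdisplaybreaks

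\begin{document}

\title[Entropy production for Coulomb particles]
{Entropy production and the size of chaos for Coulomb and Newtonian
particles without cutoff}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $N$ point charges or point masses in $\R^3$ in the mean-field
scaling, with independent initial data, no cutoff and no noise. Landau's theory
predicts that the Boltzmann entropy of the one-particle distribution grows at
the rate $N^{-1}\log N$ times an explicit dissipation functional. For point
charges we prove the corresponding lower bound, up to an absolute constant, on
the time interval where He and Lin have established the mean-field limit. For
both signs of the force we also show that chaos does not extend to all
$k=o(N)$ particles: once $k\gg N/\sqrt{\log N}$, the $k$-particle law is
asymptotically singular to the tensorized Vlasov--Poisson solution, and its
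relative entropy with respect to any tensor power is at least of order
$(k/N)^2\log N$. We do not prove matching upper bounds.

\bigskip
\noindent\textbf{Keywords}: Vlasov--Poisson equation, Landau dissipation,
Coulomb logarithm, size of chaos.

\noindent\textbf{AMS Mathematics Subject Classification:} 82C40, 35Q83, 70F45.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper deals with the following system of $N$ particles in $\R^3$:
\begin{equation}\label{N}
\dot X_i=V_i,\qquad \dot V_i=F_i:=\frac1N\sum_{j\ne i}K(X_i-X_j),\qquad
K(x):=\pm\frac{x}{|x|^3}.
\end{equation}
The plus sign describes charges and the minus sign gravitating masses. We write
$Z_i=(X_i,V_i)$ and take the $Z_i(0)$ independent, with common density
$f_0\in C^\infty_c(\R^6)$. The mean-field limit of \eqref{N} is the
Vlasov--Poisson equation
\begin{equation}\label{VP}
\partial_tf+v\cdot\nabla_xf+E\cdot\nabla_vf=0,\qquad E=K*\rho,\qquad
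\rho=\int f\dif v .
\end{equation}
Equation \eqref{VP} conserves the Boltzmann entropy $\Ent(f):=-\int f\log f$.
Our purpose is to show that the particle system produces entropy, and that the
production contains the Coulomb logarithm.

\subsection{Background and motivation}

A passage with impact parameter $b$ changes a velocity by about $(Nb)^{-1}$,
and each particle has about $Nb^2$ such passages per unit time. Every dyadic
scale between $N^{-1}$ and $1$ therefore contributes equally to the velocity
diffusion. This observation, due to Landau \cite{La} and Chandrasekhar
\cite{Ch}, suggests adding to the right-hand side of \eqref{VP} the term
\[
\frac{\log N}{N}\,\nabla_v\cdot\int_{\R^3}\frac{2\pi}{|v-v'|}\,
P_{v-v'}\big(f'\nabla_vf-f\nabla_vf'\big)\dif v',
\]
where $f'=f(x,v')$ and $P_u$ is the projection onto $u^\perp$. The entropy
produced by this term is $N^{-1}\log N$ times
\begin{equation}\label{D}
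D(f):=\pi\int_{\R^9}
\frac{|P_{v-v'}(\nabla_v\log f-\nabla_v\log f')|^2}{|v-v'|}\,ff'
\dif x\dif v\dif v'.
\end{equation}
Thus, if $F_{N,1}(t)$ is the density of $Z_1(t)$, one expects
\begin{equation}\label{Landau}
\Ent(F_{N,1}(t))-\Ent(f_0)\sim\frac{\log N}{N}\,\cD(t),\qquad
\cD(t):=\int_0^tD(f_s)\dif s .
\end{equation}
Liouville's theorem and subadditivity only show that the left-hand side is
nonnegative. This leads to the first question.

\medskip
\noindent\textbf{Question 1.} Does the exact dynamics \eqref{N} produce entropy
at least at the order predicted by \eqref{Landau}?
\medskip

A related problem is the size of chaos: how many particles are jointly close
to independent? For bounded forces and suitable data, the relative entropy of
the $N$-particle law with respect to $f_t^{\otimes N}$ stays bounded
\cite{JW}. By subadditivity, any $k=o(N)$ particles are then asymptotically
independent in total variation. For \eqref{N} this is known when
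$k\le N^{1/2-\varepsilon}$, see \cite{HL1,HL2}.

\medskip
\noindent\textbf{Question 2.} Does \eqref{N} propagate chaos in total variation
for all $k=o(N)$?
\medskip

We answer the first question affirmatively for charges, and the second one
negatively for both signs.

\subsection{Main results}

Let $\Phi_t=(Y_t,U_t)$ be the characteristic flow of \eqref{VP} started at
time $0$. We rely on the following recent theorem, which is part of
\cite[Theorem A]{HL1} for the plus sign and of \cite[Theorem A]{HL2} for the
minus sign.

\begin{theorem}[He--Lin]\label{HL}
For every probability density $f_0\in C_c^\infty(\R^6)$ there is an explicit
$T_0(f_0)>0$ with the following property. For $T\le T_0$ and every
$\varepsilon>0$, with probability tending to one, the solution of \eqref{N}
exists on $[0,T]$ and
\[
\sum_{i=1}^N\sup_{t\le T}|Z_i(t)-\Phi_t(Z_i(0))|^2\le N^\varepsilon .
\]
For the plus sign the solution is almost surely global.
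\end{theorem}

Throughout the paper we fix $f_0$ and $T$ such that
\begin{equation}\label{T}
0<T\le T_0(f_0),\qquad T^2\sup_{t\le T}\|\nabla E_t\|_\infty\le\tfrac1{64}.
\end{equation}
The time $T_0$ is chosen so that the second condition follows from the first;
see \cite[Lemma 1.2]{HL2}, whose proof does not use the sign. On $[0,T]$ the
solution $f$ is smooth and compactly supported.

Let $P_{N,k}(t)$ be the law of $(Z_1(t),\dots,Z_k(t))$, conditioned on
existence on $[0,T]$. For the plus sign this conditioning is void. We write
$H(\cdot\,|\,\cdot)$ for relative entropy, and $d_{\rm TV}\in[0,1]$ for the
total variation distance.

\begin{theorem}\label{Main}
There is an absolute constant $c_*>0$ such that the following holds for both
signs in \eqref{N}. Let $t\in(0,T]$. Then $0<\cD(t)<\infty$. Suppose that
$k=k_N\le N$ satisfies
\begin{equation}\label{k}
\frac{k\sqrt{\log N}}{N}\to\infty .
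\end{equation}
\begin{enumerate}[\bf (A)]
\item {\bf (Failure of chaos)}
$d_{\rm TV}\big(P_{N,k}(t),f_t^{\otimes k}\big)\to1$.
\item {\bf (Coulomb logarithm)} With the infimum taken over all probability
measures $q$ on $\R^6$,
\[
\liminf_{N\to\infty}\ \frac{N^2}{k^2\log N}\,
\inf_qH\big(P_{N,k}(t)\,|\,q^{\otimes k}\big)\ \ge\ c_*\,\cD(t).
\]
\end{enumerate}
\end{theorem}

\begin{corollary}[Entropy production]\label{Cor}
For the plus sign and every $t\in(0,T]$,
\[
\liminf_{N\to\infty}\ \frac N{\log N}
\Big(\Ent(F_{N,1}(t))-\Ent(f_0)\Big)\ \ge\ c_*\,\cD(t)>0 .
\]
\end{corollary}

\begin{remark}
We do not prove the full asymptotics \eqref{Landau}, which corresponds to
$c_*=1$ and to a matching upper bound. Our $c_*$ is small because we only
detect correlations at scales larger than $N^{-\kappa}$, for a small absolute
$\kappa$. We expect the threshold in \eqref{k} to be sharp, but the range
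$N^{1/2}\lesssim k\lesssim N/\sqrt{\log N}$ remains open. We also inherit the
time restriction \eqref{T}.
\end{remark}

\begin{remark}
The case $k=N$ shows that the full law is asymptotically singular to
$f_t^{\otimes N}$ at every $t\in(0,T]$. Hence no argument that yields a bounded
$N$-particle relative entropy, or a uniformly integrable likelihood ratio, can
cover the three-dimensional Coulomb force.
\end{remark}

Let us outline the proof. Theorem \ref{HL} allows an error
$N^{1/2+\varepsilon}$ in a sum $\sum_i\varphi(Z_i(t))$. This is larger than the
correlations we want to see, so the first task is to identify the sum up to
$N^{1/2-\delta}$. The obstacle is that passages at distance $N^{-1/2}$ cannot
be predicted from the initial characteristics. We use Liouville's theorem to
couple the particles, at each deterministic time, with an independent sample,
and we restart the characteristics from there. Two window lengths are needed.
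The shorter one bounds the closest passages, and the longer one yields
cancellation among the others.

The outcome is a linear map of the initial fluctuations. Its covariance differs
from that of an independent sample by an operator which just fails to be
Hilbert--Schmidt. The logarithmic divergence of its norm is Landau's
dissipation, and a quadratic test converts this divergence into
Theorem \ref{Main}.

\subsection{Related works}

For smooth forces, the mean-field limit and the linearized description of
fluctuations go back to Braun and Hepp \cite{BH}; see also \cite{Do}. Mild
singularities are treated in \cite{HJ}, square-integrable forces in \cite{BDJ},
and the planar Coulomb force in \cite{DJ}. Sub-Coulomb forces with vanishing
noise are the subject of \cite{NN}. The preprint \cite{AL} proves convergence
of the likelihood ratio for a class of singular forces. For the
three-dimensional Coulomb force, cutoffs were used in \cite{LP,Gr,FP} and
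removed by He and Lin \cite{HL1,HL2}. These two preprints are the closest
earlier work, and Theorem \ref{HL} is the only input about \eqref{N} that we
take from them.

The size of chaos is studied in \cite{BZ,PPS,Du} for regular interactions.
Lacker \cite{Lk} showed that the $k$-particle relative entropy of mean-field
diffusions is typically of order $(k/N)^2$. Part {\bf (B)} shows that Coulomb
particles exceed this order by a logarithm. Rigorous results on collisional
corrections for Newtonian dynamics include \cite{BPS,DS}, which concern smooth
potentials. We know of no earlier lower bound of order $N^{-1}\log N$ on the
entropy production of \eqref{N}.

Three ideas in the proof come from elsewhere. Separating particles according
to the severity of their encounters is used in \cite{Gr,FP}. The passage from
entropy to couplings is Marton's \cite{Ma}. The quadratic test is the one
behind the Feldman--H\'ajek theorem on Gaussian measures, see \cite{Bo}.

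\subsection{Structure of the paper}

Section \ref{S2} contains estimates for independent characteristics. In
Section \ref{S3} we prove the linear response formula. In Section \ref{S4} we
construct the test kernel and compute the Coulomb logarithm. The main results
are proved in Section \ref{S5}.

Constants $C$ may depend on $f_0$ and $T$. We write $A\preceq B$ if
$A\le N^{o(1)}B$, uniformly in labels, times, intervals, $k$ and test
functions. The following notation is used throughout.
\begin{itemize}
\item $\cH:=L^2(f_0\dif z)$, and $\Pi\varphi:=\varphi-\int\varphi f_0$.
\item $\fS_p$ is the Schatten class on $\cH$. A kernel $g(z,z')$ is identified
with the operator $\varphi\mapsto\int g(\cdot,z')\varphi(z')f_0(z')\dif z'$.
\item $x_t(z,z'):=Y_t(z)-Y_t(z')$, and $X_{ij}:=X_i-X_j$.
\item $\|\cdot\|_2$, applied to a vector indexed by labels, is the Euclidean
norm.
\item $\vartheta$ is a smooth nonincreasing function, equal to $1$ on $[0,1]$
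and to $0$ on $[2,\infty)$.
\end{itemize}

\section{Estimates for independent characteristics}\label{S2}

This section involves only the flow $\Phi_t$. It preserves volume and carries
$f_0$ to $f_t$. The derivatives of $\Phi_t$ and $\Phi_t^{-1}$ of every positive
order are bounded. Below, $J$ is a closed subinterval of $[0,T]$.

\begin{lemma}\label{pass}
Let $x_t=x_t(z,z')$, let $t_0$ minimize $|x_t|$ on $J$, and put
$b=|x_{t_0}|$, $u=|\dot x_{t_0}|$. For $t\in J$,
\[
|x_t|\ge\tfrac12(b+u|t-t_0|),\qquad |\dot x_t|\le C(u+b).
\]
\end{lemma}

\begin{proof}
We have $|\ddot x_t|\le\|\nabla E_t\|_\infty|x_t|$. By \eqref{T}, $x_t$ differs
from $x_{t_0}+(t-t_0)\dot x_{t_0}$ by at most $(b+u|t-t_0|)/127$. Minimality
gives $(t-t_0)\,x_{t_0}\cdot\dot x_{t_0}\ge0$, so the affine path has length at
least $(b+u|t-t_0|)/\sqrt2$. This proves the first bound. The second follows by
integrating $\ddot x$.
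\end{proof}

\begin{lemma}\label{mom}
Let $r\in[N^{-1},1]$ and $I_p(z,z'):=\int_J(|x_t(z,z')|+r)^{-p}\dif t$.
Uniformly in $z\in\supp f_0$, for $z'$ with law $f_0$,
\begin{equation}\label{mom1}
\mE I_3\preceq|J|,\qquad \mE I_2^2\preceq|J|,\qquad
\mE I_3^2\preceq|J|\,r^{-2}.
\end{equation}
Consequently, if $y_1,\dots,y_N$ are independent with law $f_0$, then
$w_i:=N^{-1}\sum_{j\ne i}I_3(y_i,y_j)$ satisfies
\begin{equation}\label{row}
w_i\le W+w_i',\qquad W\preceq|J|,\qquad
\mE\|w'\|_2^2\preceq|J|\,r^{-2},
\end{equation}
with $W$ deterministic and $w_i'\ge0$.
\end{lemma}

\begin{proof}
The first bound holds because $\rho_t$ is bounded and compactly supported. By
Lemma \ref{pass}, $\int_J|\dot x_t|(|x_t|+r)^{-1}\dif t\le C\log N$. The
Cauchy--Schwarz inequality then gives
\[
I_p^2\le C\log N\int_J(|x_t|+r)^{1-2p}\,|\dot x_t|^{-1}\dif t .
\]
Take expectations. The density $f_t$ is bounded with bounded support, and
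$|v|^{-1}$ is locally integrable, so the other two bounds follow. For
\eqref{row}, let $w_i'=|w_i-\mE[w_i|y_i]|$. Given $y_i$, the terms of $w_i$ are
independent, so $\mE (w_i')^2\le N^{-1}\mE I_3^2$.
\end{proof}

\begin{lemma}\label{tube}
For $z\in\R^6$, $r>0$ and $z'$ with law $f_0$,
\begin{equation}\label{tube1}
\mP\big(\min\nolimits_J|x_t(z,z')|\le r\big)\le
C\big((1+|z|)\,|J|\,r^2+r^3\big).
\end{equation}
If $y_1,\dots,y_N$ are independent with law $f_0$, then with probability at
least $1-N^{-2}$, simultaneously for all $|z|\le N$ and $r>0$,
\begin{equation}\label{tube2}
\#\{i:\min\nolimits_J|x_t(z,y_i)|\le r\}\le
C\big(\log N+N(1+|z|)\,|J|\,r^2+Nr^3\big).
\end{equation}
\end{lemma}

\begin{proof}
Cut $J$ into at most $1+C(1+|z|)|J|/r$ intervals on which $x_t$ moves by at
most $r$. At a fixed time, $|x_t|\le2r$ has probability at most $Cr^3$. This
gives \eqref{tube1}. For \eqref{tube2}, apply Chernoff's bound to dyadic
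$r\in[N^{-1},2]$ and to $z$ in a net of mesh $N^{-1}$. There are polynomially
many such pairs, and $Y_t$ is Lipschitz. Smaller $r$ follow by monotonicity,
and for $r\ge1$ the bound is trivial.
\end{proof}

\section{Linear response of the exact dynamics}\label{S3}

In this section we determine sums of test functions along \eqref{N}, with an
error smaller than their fluctuations. Set
\[
z_i(t):=\Phi_t^{-1}(Z_i(t)),\qquad z_i:=z_i(0),\qquad
\theta_i:=C_0\sup_{t\le T}|Z_i(t)-\Phi_t(z_i)| .
\]
We fix $C_0\ge1$ so large that, for $0\le s\le t\le T$,
\begin{equation}\label{theta}
|z_i(t)-z_i|\le\theta_i,\qquad |X_i(t)-Y_t(z_i(s))|\le(t-s)\theta_i .
\end{equation}
The second bound is obtained by integrating
$V_i(t')-U_{t'}(z_i(s))=U_{t'}(z_i(t'))-U_{t'}(z_i(s))$ over $[s,t]$.

By Theorem \ref{HL} and a diagonal argument, there is a sequence
$\varepsilon_N\to0$ such that the event
\[
\Omega_N:=\{\text{the solution exists on $[0,T]$ and }
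\|\theta\|_2^2\le N^{\varepsilon_N}\}
\]
has probability tending to one. It is invariant under permutations of the
labels. Let $\bP:=\mP(\cdot\,|\,\Omega_N)$, with expectation $\bE$. For large
$N$ we have $\bP\le2\mP$, and $\|\theta\|_2\preceq1$ holds surely under $\bP$.

For $\varphi\in C_b^3(\R^6)$, put $\varphi_s:=\varphi\circ\Phi_s^{-1}$ and
\begin{equation}\label{B}
\begin{gathered}
m_s:=\int\nabla_v\varphi_s\,f_s\dif v=-\int\varphi_s\nabla_vf_s\dif v,\\
\psi_s(y):=\int K(x-y)\cdot m_s(x)\dif x,\qquad
B_s\varphi:=\psi_s\circ Y_s .
\end{gathered}
\end{equation}
Since $m_s$ has compact support and $K\in L^1_{\rm loc}$, the operators $B_s$
are uniformly bounded on $C_b^0$ and on $C_b^3$. We fix $\delta:=1/3200$.

\begin{proposition}\label{LR}
For $\varphi\in C_b^3(\R^6)$, $t\le T$ and $1\le k\le N$,
\[
\bE\bigg|\sum_{i\le k}\big(\varphi(z_i(t))-\varphi(z_i)\big)
-\frac kN\int_0^t\sum_{j=1}^N(\Pi B_s\varphi)(z_j(s))\dif s\bigg|
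\preceq N^{\frac12-\delta}\|\varphi\|_{C^3}.
\]
\end{proposition}

The proof uses the parameters
\begin{equation}\label{par}
\tau:=N^{-16\delta},\qquad \lambda:=N^{-\frac12+17\delta},\qquad
r_1:=N^{-\frac12-\delta},\qquad r_2:=N^{-\frac12+80\delta}.
\end{equation}

\subsection{Coupling with independent samples}

\begin{lemma}\label{couple}
For each $s\le T$, an extension of the probability space carries random
variables $\tilde z_1,\dots,\tilde z_N$ which under $\bP$ are independent with
law $f_0$, and which satisfy
\[
\bE\,\#\{i:\tilde z_i\ne z_i(s)\}\preceq N^{7/8}.
\]
\end{lemma}

\begin{proof}
Let $q_*$ be the probability density proportional to $e^{-\sqrt{1+|z|^2}}$. Put
$\eta:=N^{-1/4}$ and $q:=(1-\eta)f_0+\eta q_*$, so that
$|\nabla\log q|\le C/\eta$. The map $(z_i)_i\mapsto(z_i(s))_i$ is injective and
preserves volume. Hence, under $\bP$, the density of $(z_i(s))_i$ is at most
\[
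2\prod_if_0(z_i)\le
2\exp\Big(2\eta N+\frac C\eta\sum_i\theta_i\Big)\prod_iq(z_i(s)).
\]
Since $\sum_i\theta_i\preceq N^{1/2}$, its relative entropy $H$ with respect to
$q^{\otimes N}$ satisfies $H\preceq N^{3/4}$. Marton's inequality \cite{Ma}
provides a coupling with $q^{\otimes N}$ in which the expected number of
differing coordinates is at most $\sqrt{NH/2}\preceq N^{7/8}$. Passing from
$q^{\otimes N}$ to $f_0^{\otimes N}$ changes at most $\eta N$ further
coordinates on average.
\end{proof}

For $h\in\{\tau,\tau^3\}$, divide $[0,T]$ into intervals of length between
$h/2$ and $h$, called \emph{$h$-windows}. For each window $J$, with left
endpoint $s$, choose a sample $\tilde z^J$ as in Lemma \ref{couple}. By gluing,
all these samples live on one probability space. We call $i$ \emph{matched in
$J$} if $\tilde z^J_i=z_i(s)$. For $t\in J$ we write
\[
\hat x_{ij}:=x_t(z_i(s),z_j(s)),\qquad
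\tilde x_{ij}:=x_t(\tilde z_i^J,\tilde z_j^J).
\]
These coincide when $i$ and $j$ are matched. By \eqref{theta},
\begin{equation}\label{pred}
|X_{ij}-\hat x_{ij}|\le h(\theta_i+\theta_j)\quad\text{on }J .
\end{equation}

\subsection{A small set of discarded particles}

\begin{lemma}\label{S}
There is a random set of labels $\cS$ with
\begin{equation}\label{Ssize}
\bE|\cS|\preceq N^{1-18\delta}=N^{1-2\delta}\tau
\end{equation}
and with the following properties.
\begin{enumerate}[\rm (i)]
\item Each $i\notin\cS$ is matched in every $\tau$-window, and
$\theta_i\le\lambda$.
\item Let $i\notin\cS$, $j\ne i$, and let $J$ be a $\tau$-window. On $J$:
\begin{itemize}
\item if $\theta_j>\lambda$, then $|X_{ij}|\ge2\tau\theta_j$;
\item if $j$ is not matched, then $|X_{ij}|>2r_2$ and $|\tilde x_{ij}|>2r_2$;
\item if $j$ is matched, then
$|\tilde x_{ij}|+r_1\le3N^{2\delta}(|X_{ij}|+r_1)$.
\end{itemize}
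\item The closest passages satisfy
\[
\bE\,\frac1N\sum_{i\notin\cS}\sum_{j\ne i}\int_0^T
|X_{ij}|^{-2}\,\mathbf 1_{\{|X_{ij}|\le2r_1\}}\dif t\le CN^{\frac12-\delta}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(h,\mu)$ be either $(\tau,\lambda)$ or $(\tau^3,\lambda')$, where
$\lambda':=N^{-1/2+36\delta}$. In both cases $2h\mu\le r_2\le h$ for large $N$.
Let $\cS(h,\mu)$ consist of the labels with $\theta_i>\mu$, the labels that are
unmatched in some $h$-window, and the labels $i$ for which there are an
$h$-window $J$ and $j\ne i$ such that
\begin{enumerate}[(a)]
\item $\theta_j>\mu$ and $\min_J|\hat x_{ij}|\le4h\theta_j$, or
\item $j$ is unmatched in $J$ and
$\min_J\big(|\hat x_{ij}|\wedge|\tilde x_{ij}|\big)\le5r_2$.
\end{enumerate}
There are $\preceq\mu^{-2}$ labels with $\theta_j>\mu$. Also
$\theta_j\preceq1$ and $|z_j(s)|\preceq1$. Apply \eqref{tube2} to the sample
$\tilde z^J$. In one window, (a) selects
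\[
\preceq\sum_{j:\,\theta_j>\mu}(1+Nh^3\theta_j^2)\preceq\mu^{-2}+Nh^3
\]
matched labels. In (b), each unmatched $j$ selects $\preceq1+Nhr_2^2$ matched
labels. The event on which \eqref{tube2} fails contributes negligibly. Summing
over the windows and using Lemma \ref{couple},
\[
\bE|\cS(h,\mu)|\preceq\frac1{h\mu^2}+Nh^2+N^{7/8}\Big(\frac1h+Nr_2^2\Big)
\preceq N^{1-18\delta}.
\]

Let $\cS'$ be the set of $i$ such that
$\min_J|\tilde x_{ij}|\le4\tau^3\lambda'$ for some $j\ne i$ and some
$\tau^3$-window $J$. By \eqref{tube1},
$\bE|\cS'|\le CN^2(\tau^3\lambda')^2=CN^{1-24\delta}$. We take
\[
\cS:=\cS(\tau,\lambda)\cup\cS(\tau^3,\lambda')\cup\cS' .
\]
Then \eqref{Ssize} and (i) hold.

Let $i\notin\cS(h,\mu)$. By \eqref{pred} and (a), on each $h$-window,
\begin{equation}\label{alt}
\begin{aligned}
&|X_{ij}-\hat x_{ij}|\le2h\theta_j\le\tfrac12|\hat x_{ij}|
&&\text{if }\theta_j>\mu,\\
&|X_{ij}-\hat x_{ij}|\le2h\mu &&\text{if }\theta_j\le\mu .
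\end{aligned}
\end{equation}
Together with (b), this shows that $|X_{ij}|>2r_2$ when $j$ is unmatched. Since
$\tau\lambda=N^{2\delta}r_1$, the rest of (ii) also follows from \eqref{alt}.

For (iii) we use the $\tau^3$-windows. Unmatched $j$ do not contribute. If
$i\notin\cS$ and $j$ is matched, then \eqref{alt} and $i\notin\cS'$ give
$|X_{ij}-\tilde x_{ij}|\le|\tilde x_{ij}|/2$. The expression in (iii) is
therefore at most
\[
\frac4N\sum_J\sum_{i\ne j}\bE\int_J|\tilde x_{ij}|^{-2}
\mathbf 1_{\{|\tilde x_{ij}|\le4r_1\}}\dif t\le CNr_1 .\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{LR}}

Normalize $\|\varphi\|_{C^3}=1$, and set $c_i:=\mathbf 1_{\{i\le k\}}$,
$p:=k/N$ and $\cG:=\{1,\dots,k\}\setminus\cS$. We write $A\approx A'$ if
$\bE|A-A'|\preceq N^{1/2-\delta}$. Split $K=K^1+K^2+K^3$, where
\[
K^1:=\vartheta(|x|/r_1)K,\qquad
K^3:=\big(1-\vartheta(|x|/r_2)\big)K .
\]
The kernels $K^2$ and $K^3$ are odd gradient fields, and $K^2$ vanishes for
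$|x|\ge2r_2$. For $(\tilde K,r)=(K^2,r_1)$ and $(\tilde K,r)=(K^3,r_2)$ we have
$|\nabla^n\tilde K(x)|\le C_n(|x|+r)^{-2-n}$, and hence
\begin{equation}\label{lip}
|\tilde K(x)-\tilde K(y)|\le
C|x-y|\big((|x|+r)^{-3}+(|y|+r)^{-3}\big).
\end{equation}
Indeed, use the mean value theorem if $|x-y|\le\frac12(|x|\wedge|y|+r)$, and
bound the two terms separately otherwise. We proceed in four steps.

\medskip
(\emph{Step 1: reduction to the forces on $\cG$.}) Put
\[
a(s,z):=(\nabla_v\varphi_s)(\Phi_sz),\qquad a_i:=a(s,z_i).
\]
The covector $(\nabla\varphi_s)(\Phi_sz_i)$ solves the adjoint of the
linearized characteristic equation. Therefore
\[
\frac{\mathrm d}{\mathrm ds}\Big[(\nabla\varphi_s)(\Phi_sz_i)\cdot
\big(Z_i(s)-\Phi_sz_i\big)\Big]
=a_i\cdot\big(F_i-E_s(X_i)\big)+O(\theta_i^2).
\]
At $s=t$ the bracket equals $\varphi(z_i(t))-\varphi(z_i)+O(\theta_i^2)$, and
at $s=0$ it vanishes. For $i\in\cS$ we use instead
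$|\varphi(z_i(t))-\varphi(z_i)|\le C\theta_i$, together with
$\sum_{i\in\cS}\theta_i\le|\cS|^{1/2}\|\theta\|_2$. By \eqref{Ssize},
\begin{equation}\label{step1}
\sum_{i\le k}\big(\varphi(z_i(t))-\varphi(z_i)\big)\approx
\sum_{i\in\cG}\int_0^ta_i\cdot\big(F_i-E_s(X_i)\big)\dif s .
\end{equation}
By Lemma \ref{S}(iii), the contribution of $K^1$ to \eqref{step1} is
$\approx0$.

\medskip
(\emph{Step 2: the contribution of $K^2$ is $\approx0$.}) Fix a $\tau$-window
$J$; time integrals are restricted to $J\cap[0,t]$. For $i\notin\cS$,
Lemma \ref{S}(ii), \eqref{pred} and \eqref{lip} give
\[
|K^2(X_{ij})-K^2(\tilde x_{ij})|\le
CN^{6\delta}\tau(\theta_i+\theta_j)(|\tilde x_{ij}|+r_1)^{-3}.
\]
For unmatched $j$ both terms on the left vanish. By \eqref{row}, replacing
$X_{ij}$ by $\tilde x_{ij}$ in all windows causes an expected error
\[
\preceq\tau^{-1}\cdot N^{6\delta}\tau
\big(N^{1/2}\tau+\tau^{1/2}r_1^{-1}\big)\preceq N^{\frac12-\delta}.
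\]

Next we replace $a(s,z_i)$ by $a(s,\tilde z_i^J)$, from which it differs by
$O(\theta_i)$. The sums $A_i:=N^{-1}\sum_j\int_J|K^2(\tilde x_{ij})|\dif s$
satisfy $\bE\|A\|_2^2\preceq N\tau^2r_2^2+\tau$ by \eqref{mom1}. The total
error is thus $\preceq N^{1/2}r_2+\tau^{-1/2}$, which is negligible.

What remains is $\sum_J\sum_{i\in\cG}M_i^J$, where
\[
M_i^J:=\frac1N\sum_{j\ne i}\kappa_J(\tilde z_i^J,\tilde z_j^J),\qquad
\kappa_J(z,z'):=\int_Ja(s,z)\cdot K^2(x_s(z,z'))\dif s .
\]
Since $K^2$ is odd and $\rho_s$ is Lipschitz, the average of $\kappa_J$ in $z'$
is $O(\tau r_2^2)$. Its average in $z$ is $O(\tau r_2)$, and its second moment
is $\preceq\tau$ by \eqref{mom1}. Hoeffding's decomposition gives
\[
\bE\Big|\sum_ic_iM_i^J\Big|\preceq
N\tau r_2^2+N^{1/2}\tau r_2+\tau^{1/2},\qquad
\bE\|M^J\|_2^2\preceq\tau .
\]
By the first bound, $\sum_J\sum_ic_iM_i^J\approx0$. By the second bound and
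\eqref{Ssize},
\[
\bE\sum_J\sum_{i\in\cS}|M_i^J|\preceq
\tau^{-1}\big(\bE|\cS|\big)^{1/2}\tau^{1/2}\preceq N^{\frac12-\delta}.
\]
This completes the step.

\medskip
(\emph{Step 3: expansion of $K^3$.}) Put
\[
\bar x_{ij}:=x_s(z_i,z_j),\qquad d_i:=X_i(s)-Y_s(z_i),
\]
so that $|d_i|\le\theta_i$ and $|\dot d_i|\le\theta_i$. Let
\[
w_{ij}:=\frac1N\int_0^T(|\bar x_{ij}|+r_2)^{-3}\dif s,\qquad
w_i:=\sum_{j\ne i}w_{ij}.
\]
By \eqref{row}, for any $\mu>0$,
\begin{equation}\label{tail}
\bE\sum_j\theta_jw_j\preceq N^{1/2},\qquad
\bE\sum_{j:\,\theta_j>\mu}\theta_jw_j\preceq\frac1\mu+\frac1{r_2}.
\end{equation}

For $i\notin\cS$ consider the remainder
\[
R_{ij}:=K^3(X_{ij})-K^3(\bar x_{ij})-\nabla K^3(\bar x_{ij})(d_i-d_j).
\]
Note that $\theta_i\le\lambda\le\tau r_2$. If also $\theta_j\le\tau r_2$,
Taylor's formula gives
\[
|R_{ij}|\le C\tau(\theta_i+\theta_j)(|\bar x_{ij}|+r_2)^{-3}.
\]
If $\theta_j>\tau r_2$, then $|X_{ij}|\ge2\tau\theta_j$ by Lemma \ref{S}(ii).
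Hence $|\bar x_{ij}|\le|X_{ij}|+2\theta_j\le2|X_{ij}|/\tau$, and \eqref{lip}
gives
\[
|R_{ij}|\le C\tau^{-3}\theta_j(|\bar x_{ij}|+r_2)^{-3}.
\]
By \eqref{tail}, the remainders contribute
$\preceq\tau N^{1/2}+\tau^{-4}r_2^{-1}\preceq N^{1/2-16\delta}$.

We expand $E_s(X_i)$ as well. The right-hand side of \eqref{step1} is then
$\approx\sum_{i\in\cG}(M_i^0+M_i^1)$, with
\begin{align*}
M_i^0&:=\int_0^ta_i\cdot\Big(\frac1N\sum_{j\ne i}K^3(\bar x_{ij})
-E_s(Y_s(z_i))\Big)\dif s,\\
M_i^1&:=\int_0^ta_i\cdot\Big(\frac1N\sum_{j\ne i}
\nabla K^3(\bar x_{ij})(d_i-d_j)-\nabla E_s(Y_s(z_i))\,d_i\Big)\dif s .
\end{align*}

We now restore the labels in $\cS$. Oddness gives
$\|E_s-K^3*\rho_s\|_{C^1}\le Cr_2^2$. With \eqref{mom1} this yields
$\bE\|M^0\|_2^2\preceq1$, so $\sum_{i\in\cS}|M_i^0|\approx0$. For
$\mu=N^{-1/2+9\delta}$,
\[
\sum_{i\in\cS}\sum_{j\ne i}w_{ij}(\theta_i+\theta_j)\le
2\mu\sum_{i\in\cS}w_i+2\sum_{j:\,\theta_j>\mu}\theta_jw_j .
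\]
By \eqref{row}, \eqref{Ssize} and \eqref{tail}, the expectation of the
right-hand side is $\preceq N^{1/2-9\delta}$. Hence
$\sum_{i\in\cS}|M_i^1|\approx0$. We have shown that
\begin{equation}\label{step3}
\sum_{i\le k}\big(\varphi(z_i(t))-\varphi(z_i)\big)\approx
\sum_ic_iM_i^0+\sum_ic_iM_i^1 .
\end{equation}

\medskip
(\emph{Step 4: evaluation of the two sums.}) Replacing $K$ by $K^3$ in
\eqref{B} changes $\psi_s$ by $O(r_2)$ in $C^1$. Up to an error
$O(1+Nr_2^2)$, the first sum in \eqref{step3} equals
$N^{-1}\sum_{i\ne j}c_i\kappa(z_i,z_j)$, where
\[
\kappa(z,z'):=\int_0^ta(s,z)\cdot
\big(K^3(x_s(z,z'))-(K^3*\rho_s)(Y_s(z))\big)\dif s .
\]
The average of $\kappa$ in $z'$ is zero. Its average in $z$ is
$\int_0^t\Pi B_s\varphi\dif s$, up to a centered function of size $O(r_2)$. Its
second moment is $\preceq1$. By Hoeffding's decomposition,
\begin{equation}\label{M0}
\sum_ic_iM_i^0\approx p\int_0^t\sum_j(\Pi B_s\varphi)(z_j)\dif s .
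\end{equation}

Since $\nabla K^3$ is even and symmetric, the second sum in \eqref{step3}
equals $\sum_j\int_0^t\Gamma_j\cdot d_j\dif s$, where
\[
\Gamma_j:=\frac1N\sum_{i\ne j}\nabla K^3(\bar x_{ij})(c_ja_j-c_ia_i)
-c_j\nabla E_s(Y_s(z_j))\,a_j .
\]
Under $\mP$,
\[
\mE[\Gamma_j\,|\,z_j]=p\,\nabla\psi_s(Y_s(z_j))+O(r_2).
\]
By \eqref{mom1}, the primitive
$G_j(s):=\int_0^s(\Gamma_j-\mE[\Gamma_j|z_j])\dif s'$ satisfies
$\mE\|G(s)\|_2^2\preceq r_2^{-2}$. An integration by parts in time shows that
the centered parts of the $\Gamma_j$ contribute at most
\[
\|\theta\|_2\Big(\|G(t)\|_2+\int_0^t\|G(s)\|_2\dif s\Big)\approx0 .
\]
Finally, $\psi_s(X_j(s))=B_s\varphi(z_j(s))$, so that
\[
\nabla\psi_s(Y_s(z_j))\cdot d_j=
B_s\varphi(z_j(s))-B_s\varphi(z_j)+O(\theta_j^2).
\]
Adding the resulting expression to \eqref{M0} proves the proposition.\qed

\subsection{The linearized propagator}

Fix $t\in(0,T]$ and define
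\[
\cB:=\int_0^tB_s\dif s,\qquad
\cA:=\sum_{n\ge1}\int_{0<s_n<\dots<s_1<t}
B_{s_n}\cdots B_{s_1}\dif s_1\cdots\dif s_n .
\]
The series converges in operator norm on $C_b^0$ and on $C_b^3$.

\begin{lemma}\label{Sch}
The operators $\cB$ and $\cA$ extend to elements of $\fS_4$, and
$\cA-\cB\in\fS_2$.
\end{lemma}

\begin{proof}
A nonnegative function with bounded Hessian satisfies
\begin{equation}\label{Gl}
|\nabla f_s|^2\le Cf_s .
\end{equation}
Choose a ball $O\subset\R^3$ containing the support of every $\rho_s$. By
\eqref{Gl} and the Cauchy--Schwarz inequality in $v$, the map
$\varphi\mapsto m_s$ is bounded from $\cH$ to $L^2(O)$. The map
$\psi\mapsto\psi\circ Y_s$ is bounded from $L^2(O)$ to $\cH$.

Let $\mathcal K$ be the integral operator on $O$ with kernel $K(x-y)$. The
kernel of $\mathcal K\mathcal K^*$ is bounded by $C|y-y'|^{-1}$, which is
square integrable on $O\times O$. Thus $\|B_s\|_{\fS_4}\le C$, and
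$\|B_{s_n}\cdots B_{s_1}\|_{\fS_2}\le C^n$ for $n\ge2$. Summation completes the
proof.
\end{proof}

\begin{corollary}\label{lin}
Let $p=k/N\ge1/\log N$ and $L_i:=\Pi(\mathbf 1_{\{i\le k\}}I+p\cA)$. Define
\[
\xi(\varphi):=\frac1{\sqrt k}\sum_{i\le k}(\Pi\varphi)(z_i(t)),\qquad
\zeta(\varphi):=\frac1{\sqrt k}\sum_{i=1}^N(L_i\varphi)(z_i).
\]
Then
\[
\bE|\xi(\varphi)-\zeta(\varphi)|\preceq N^{-\delta}\|\varphi\|_{C^3},\qquad
\mE|\zeta(\varphi)|^2\le C\|\varphi\|_\cH^2 .
\]
\end{corollary}

\begin{proof}
Let $\Xi_s(\varphi):=N^{-1/2}\sum_j(\Pi\varphi)(z_j(s))$. Proposition \ref{LR}
with $k=N$ states that
\[
\Xi_s(\varphi)=\Xi_0(\varphi)+\int_0^s\Xi_{s'}(B_{s'}\varphi)\dif s'
\]
up to an error whose $L^1(\bP)$ norm is $\preceq N^{-\delta}\|\varphi\|_{C^3}$.
Iterate this identity. The errors are summable thanks to the factor $C^n/n!$,
and the $n$th remainder tends to zero for fixed $N$. We obtain
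$\int_0^t\Xi_s(B_s\varphi)\dif s=\Xi_0(\cA\varphi)$ with the same precision.
Inserting this into Proposition \ref{LR} proves the first claim. The second
follows from independence and from
\begin{equation}\label{Lsum}
\sum_i\|L_i\|_\op^2\le C(k+Np^2)\le Ck .\qedhere
\end{equation}
\end{proof}

\section{The Coulomb logarithm}\label{S4}

In this section we show that the symmetric part of $\cB$ is not
Hilbert--Schmidt, and we compute the rate of divergence. We begin with the
positivity of Landau's functional.

\begin{lemma}\label{pos}
For $s\le T$ we have $0<D(f_s)\le C$.
\end{lemma}

\begin{proof}
The upper bound follows from \eqref{Gl}. Suppose that $D(f_s)=0$. Fix $x$ with
$\rho_s(x)>0$ and a connected component of $\{v:f_s(x,v)>0\}$. On this
component, $\mathsf h:=\nabla_v\log f_s$ has increments
$\mathsf h(v)-\mathsf h(v')$ parallel to $v-v'$. Hence
$\nabla\mathsf h=\alpha(v)I$. For $i\ne j$ we get
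$\partial_j\alpha=\partial_i\partial_j\mathsf h_i=0$, so $\alpha$ is constant
and $\log f_s$ is a polynomial there. This is impossible, because the component
is bounded and $f_s$ vanishes on its boundary.
\end{proof}

On $\{f_0>0\}$, put $h_s:=(\nabla_v\log f_s)\circ\Phi_s$, and define
\[
\mathcal V_s(z,z'):=-\big(h_s(z)-h_s(z')\big)\cdot K(x_s(z,z')),\qquad
\Psi:=\int_0^t\mathcal V_s\dif s .
\]
By \eqref{B}, $\Psi$ is the kernel of $\cB+\cB^*$.

Let $\chi(s,z,z')\in[0,1]$ be smooth, symmetric in $(z,z')$, and compactly
supported in
\[
\{0<s<t,\ f_0(z)f_0(z')>0,\ U_s(z)\ne U_s(z')\}.
\]
Let $\cD_\chi$ be defined like $\cD(t)$, with the extra factor
$\chi(s,\Phi_s^{-1}(x,v),\Phi_s^{-1}(x,v'))$ in the integrand. We can choose
$\chi$ so that $\cD_\chi$ is arbitrarily close to $\cD(t)$. In this section and
the next, constants may depend on $\chi$. For small $\ell>0$ define
\begin{equation}\label{g}
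g:=\int_0^t\chi\,\omega_\ell(|x_s|)\,\mathcal V_s\dif s,\qquad
\omega_\ell(r):=\vartheta(r/\sqrt\ell)-\vartheta(r/\ell).
\end{equation}
This kernel is smooth, symmetric, and compactly supported in $\{f_0>0\}^2$.

\begin{lemma}\label{log}
We have $\|g\|_{C^n}\le C_n\ell^{-2-n}$ and $\|g\|_\op\le C\sqrt\ell$. As
$\ell\to0$,
\begin{align}
2\tr(\cB g)&=(2\cD_\chi+o(1))\log(1/\ell),\label{log1}\\
\|g\|_{\fS_2}^2&=(2\cD_{\chi^2}+o(1))\log(1/\ell).\label{log2}
\end{align}
\end{lemma}

\begin{proof}
The first bound is immediate. The second follows from Schur's test, since
$\int\omega_\ell|K|\le C\sqrt\ell$.

The left-hand sides of \eqref{log1} and \eqref{log2} have the form
\[
\int_0^t\iint\chi\,\omega_\ell(|x_s|)\,\mathcal V_s\,\Lambda\,
f_0(z)f_0(z')\dif z\dif z'\dif s,
\]
with $\Lambda=\Psi$ and $\Lambda=g$ respectively. We cut this integral into
dyadic shells $r\le|x_s|<2r$, where $r\le2\sqrt\ell$. In a shell we use the
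variables
\[
\Phi_sz=(x,v),\qquad\Phi_sz'=(x-ry,v'),\qquad1\le|y|<2 .
\]
The shell then contributes the integral of
$\chi\omega_\ell\,(r^2\mathcal V_s)(r\Lambda)\,f_s(x,v)f_s(x-ry,v')$ in
$(s,x,v,v',y)$. On the support of $\chi$, the relative velocity $u:=v-v'$ is
bounded away from zero. The functions $h_{s'}(z)$ and $h_{s'}(z')$ are bounded
there, uniformly in $s'$.

\smallskip
\emph{Uniform integrability.} Let $b:=\min_{[0,t]}|x_{s'}|\le2r$, attained at
$t_0$. By Lemma \ref{pass}, for small $r$,
\begin{equation}\label{near}
|x_{s'}|\ge c\,(b+|s'-t_0|),\qquad|s-t_0|\le Cr .
\end{equation}
In particular $|r\Lambda|\le Cr/b$. Fix $(s,x,v,v')$ and $\beta\in(0,1)$, and
cover $[s-Cr,s+Cr]$ by a grid of $C/\beta$ times with spacing $\beta r$. If
$b\le\beta r$, then $|x_{s'}|\le C\beta r$ at some grid time $s'$. For such
$s'$, the map $y\mapsto x_{s'}/r$ has derivative $I+O(r)$. Hence
\[
\big|\{y:b\le\beta r\}\big|\le C\beta^{-1}\beta^3=C\beta^2 .
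\]
So $r\Lambda$ is bounded in $L^{3/2}(\mathrm dy)$, uniformly in all the
parameters. In particular each shell contributes $O(1)$.

\smallskip
\emph{The limit of one shell.} Let $r/\ell\to\infty$ and $r/\sqrt\ell\to0$. Put
\[
w:=\nabla_v\log f_s(x,v)-\nabla_v\log f_s(x,v'),\qquad y_\perp:=P_uy .
\]
We have $x_{s+r\sigma}/r\to y+\sigma u$, locally uniformly in $\sigma$. If
$y_\perp\ne0$, then \eqref{near} and dominated convergence give
\[
r^2\mathcal V_s\to\mp\frac{w\cdot y}{|y|^3},\qquad
r\Psi\to-w\cdot\int_\R K(y+\sigma u)\dif\sigma
=\mp\frac{2\,w\cdot y_\perp}{|u|\,|y_\perp|^2}.
\]
Likewise $rg$ tends to $\chi$ times the last expression. The component of $y$
along $u$ integrates to zero by symmetry, and so
\[
\int_{1\le|y|<2}\frac{w\cdot y}{|y|^3}\,
\frac{2\,w\cdot y_\perp}{|u|\,|y_\perp|^2}\dif y
=4\pi\log2\,\frac{|P_uw|^2}{|u|}.
\]
By uniform integrability, the contribution of the shell tends to
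$4\cD_\chi\log2$ for $\Lambda=\Psi$, and to $4\cD_{\chi^2}\log2$ for
$\Lambda=g$. There are $\log(1/\ell)/(2\log2)+O(1)$ shells. This proves
\eqref{log1} and \eqref{log2}.
\end{proof}

\section{Proofs of Theorem \ref{Main} and Corollary \ref{Cor}}\label{S5}

We now test the particle law against a product law. Assume \eqref{k}, fix
$\chi$ with $\cD_\chi>0$, and take $g$ as in \eqref{g} with
\[
\ell:=N^{-\kappa},\qquad\kappa:=\delta/50 .
\]
Write $p:=k/N$ and $\sigma^2:=\kappa\log N$, so that $p\sigma\to\infty$. By
Lemma \ref{log}, for large $N$,
\begin{equation}\label{gb}
\|g\|_{C^{20}}\le CN^{\delta/2},\qquad\|g\|_\op\le CN^{-\kappa/2},\qquad
\|g\|_{\fS_2}^2+1\le3\cD_\chi\sigma^2 .
\end{equation}

Let $q_N$ be the law of $z_1(t)$ under $\bP$, and let $q$ denote either $f_0$
or $q_N$. For $y=(y_1,\dots,y_k)\in\R^{6k}$ define
\[
\eta_y:=\frac1{\sqrt k}\sum_{i\le k}(\delta_{y_i}-q),\qquad
\Theta(y):=\iint g\dif\eta_y\dif\eta_y-\tr(\Pi g),
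\]
and let $A:=\{y:\Theta(y)\ge p\,\cD_\chi\sigma^2\}$.

\subsection{The test under the particle law}

\begin{lemma}\label{alt1}
$\bP\big((z_1(t),\dots,z_k(t))\in A\big)\to1$.
\end{lemma}

\begin{proof}
Take a cube containing $\supp f_0$ in its interior. For $a\in\mathbb Z^6$, let
$e_a$ be the $a$th Fourier mode of the cube, multiplied by a fixed cutoff that
is supported in the cube and equals $1$ on $\supp f_0$. Then
\[
g=\sum_{a,a'}\hat g_{aa'}\,e_a\otimes e_{a'},\qquad
|\hat g_{aa'}|\le C\|g\|_{C^{20}}(1+|a|)^{-10}(1+|a'|)^{-10}.
\]
In particular $g$ is trace class. For linear functionals $\eta,\eta'$ put
\[
g[\eta,\eta']:=\sum_{a,a'}\hat g_{aa'}\eta(e_a)\eta'(e_{a'}),\qquad
\|\eta\|_*:=\sum_a(1+|a|)^{-10}|\eta(e_a)| .
\]
Then $|g[\eta,\eta']|\le CN^{\delta/2}\|\eta\|_*\|\eta'\|_*$. By
Corollary \ref{lin}, $\bE\|\xi-\zeta\|_*\preceq N^{-\delta}$ and
$\bE\|\zeta\|_*\le C$.

At $y=(z_i(t))_{i\le k}$ we have $\eta_y=\xi$ if $q=f_0$. If $q=q_N$, then
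$\eta_y=\xi-\bE\xi$ by exchangeability. Put $\nu:=0$ in the first case and
$\nu:=\bE\zeta$ in the second. Then $\nu$ is represented by an element of $\cH$
of norm at most $C$, and
\[
g[\eta_y,\eta_y]=g[\zeta-\nu,\zeta-\nu]+o(1)\quad\text{in $\bP$-probability}.
\]
Moreover $|g[\nu,\nu]|\le C\|g\|_\op$ and
$\bE|g[\zeta,\nu]|^2\le C\|g\|_\op^2$. It therefore suffices to study
\[
g[\zeta,\zeta]=\frac1k\sum_{i,j=1}^N
\big((L_i\otimes L_j)g\big)(z_i,z_j),
\]
and we may do so under $\mP$.

The terms with $i\ne j$ are centered in each variable. By \eqref{Lsum}, their
sum has mean zero and variance at most $C\|g\|_{\fS_2}^2\le C\sigma^2$. The
terms with $i=j$ are independent and bounded by $CN^{\delta/2}/k$, so their sum
has variance $o(1)$. The mean of that sum is
\[
\frac1k\sum_i\tr(L_i^*L_ig)=
\tr(\Pi g)+2p\tr(\Pi\cA g)+p\tr(\cA^*\Pi\cA g).
\]
By Lemma \ref{Sch}, the operators $\Pi\cA-\cB$ and $\cA^*\Pi\cA$ belong to
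$\fS_2$. Hence the mean equals $\tr(\Pi g)+2p\tr(\cB g)+O(\sigma)$. By
\eqref{log1},
\[
\Theta=(2\cD_\chi+o(1))\,p\sigma^2+O(\sigma)\quad\text{in $\bP$-probability}.
\]
The claim follows because $p\sigma\to\infty$.
\end{proof}

\subsection{The test under the product law}

We use the inequality of Gin\'e, Lata\l a and Zinn \cite[Theorem 3.3]{GLZ},
combined with the decoupling theorem of \cite{PM}, in the following form. There
is an absolute constant $L$ with this property. Let $y_1,\dots,y_k$ be
independent with law $q$, and let $\mathsf g$ be a bounded symmetric kernel,
centered in each variable. Then, for $x>0$,
\begin{equation}\label{GLZ}
\mP\Big(\frac1k\Big|\sum_{i\ne j}\mathsf g(y_i,y_j)\Big|\ge x\Big)\le
L\exp\Big(-\frac{\mathsf m}{L}\Big),
\end{equation}
where
\[
\mathsf m:=\min\bigg\{\frac{x^2}{\|\mathsf g\|_{L^2(q\otimes q)}^2},\
\frac x{\|\mathsf g\|_{L^2(q)\to L^2(q)}},\
\Big(\frac{kx^2}{\|\mathsf g\|_\infty^2}\Big)^{\frac13},\
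\Big(\frac{kx}{\|\mathsf g\|_\infty}\Big)^{\frac12}\bigg\}.
\]

\begin{lemma}\label{null}
For large $N$,
$q^{\otimes k}(A)\le(L+2)\exp\big(-p^2\cD_\chi\sigma^2/(12L)\big)$.
\end{lemma}

\begin{proof}
By Corollary \ref{lin},
\[
\Big|\int\varphi\dif q-\int\varphi f_0\Big|\le Ck^{-1/2}\|\varphi\|_{C^3}.
\]
Apply this, one variable at a time, to $g(z,z)$, to $g$, to $g^2$, and to the
product $g(z_1,z_2)g(z_2,z_3)g(z_3,z_4)g(z_4,z_1)$. The integrals of these four
functions change by $o(1)$ when $f_0$ is replaced by $q$. The last integral is
the trace of the fourth power of $g$, which for $f_0$ is at most
$\|g\|_\op^2\|g\|_{\fS_2}^2=o(1)$.

Let $\mathsf g$ be the kernel $g$ centered in each variable under $q$.
Centering does not increase the $L^2$ norm or the operator norm. By \eqref{gb},
\begin{gather*}
\|\mathsf g\|_{L^2(q\otimes q)}^2\le3\cD_\chi\sigma^2,\qquad
\|\mathsf g\|_{L^2(q)\to L^2(q)}=o(1),\qquad
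\|\mathsf g\|_\infty\le CN^{\delta/2},\\
\int\mathsf g(z,z)\dif q(z)=\tr(\Pi g)+o(1).
\end{gather*}
We can write
\[
\Theta=\frac1k\sum_{i\ne j}\mathsf g(y_i,y_j)
+\Big(\frac1k\sum_i\mathsf g(y_i,y_i)-\tr(\Pi g)\Big).
\]
By Hoeffding's inequality, the bracket exceeds $1$ with probability at most
$2\exp(-ckN^{-\delta})$. For the first sum apply \eqref{GLZ} with
$x=p\cD_\chi\sigma^2/2$. The first entry of $\mathsf m$ is at least
$p^2\cD_\chi\sigma^2/12$, and for large $N$ so are the other three.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{Main}]
Lemma \ref{pos} gives $0<\cD(t)<\infty$. Relative entropy and total variation
are unchanged when $\Phi_t^{-1}$ is applied to each coordinate. Let $P$ be the
resulting image of $P_{N,k}(t)$, and let $\hat P$ be the law of
$(z_i(t))_{i\le k}$ under $\bP$. Then
\[
P=(1-\epsilon)\hat P+\epsilon P'
\]
for some probability measure $P'$ and some $\epsilon=o(1)$.

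{\bf (A)} Take $q=f_0$. Lemma \ref{alt1} gives $P(A)\to1$, and Lemma \ref{null}
gives $f_0^{\otimes k}(A)\to0$.

{\bf (B)} Let $q'$ be any probability measure on $\R^6$. The relative entropy
of a mixture of two measures is at least the corresponding average of their
relative entropies, minus $\log2$. Also, every one-particle marginal of
$\hat P$ equals $q_N$. Hence
\[
H(P|q'^{\otimes k})\ge(1-\epsilon)H(\hat P|q'^{\otimes k})-\log2
\ge(1-\epsilon)H(\hat P|q_N^{\otimes k})-\log2 .
\]
Now take $q=q_N$ in the definition of $A$. By the data processing inequality
and Lemmas \ref{alt1} and \ref{null},
\[
H(\hat P|q_N^{\otimes k})\ge\hat P(A)\log\frac1{q_N^{\otimes k}(A)}-\log2
\ge(1-o(1))\,\frac{\kappa\,\cD_\chi}{12L}\,p^2\log N .
\]
These bounds are uniform in $q'$. Letting $\cD_\chi$ approach $\cD(t)$ proves
{\bf (B)} with $c_*=\kappa/(12L)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor}]
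For the plus sign the flow is almost everywhere global and preserves volume.
The $N$-particle density $F_N(t)$ therefore has entropy $N\Ent(f_0)$. The
initial energy is integrable and the potential energy is nonnegative, so
$F_{N,1}(t)$ has a finite second moment and $\Ent(F_{N,1}(t))<\infty$. By
symmetry,
\[
H\big(F_N(t)\,|\,F_{N,1}(t)^{\otimes N}\big)
=N\big(\Ent(F_{N,1}(t))-\Ent(f_0)\big).
\]
It remains to apply Theorem \ref{Main}\,{\bf (B)} with $k=N$.
\end{proof}

\end{document}
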